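\documentclass[11pt]{article}

\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsfonts,amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand\geq{\geqslant}
\renewcommand\leq{\leqslant}
\renewcommand\P{\mathbb P}
\newcommand\C{\mathbb C}
\newcommand\alphahat{\widehat{\alpha}}
\DeclareMathOperator{\mult}{mult}

\begin{document}

\title{Local effectivity and restrictions to hyperplanes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
   Dumnicki, Szemberg and Szpond bounded the Waldschmidt constant of a set of points
   distributed on hyperplanes in terms of the Waldschmidt constants of its parts.
   In this note we prove their theorem in a few lines, directly from the definition.
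   Each hyperplane contributes one linear inequality, and the theorem is a weighted sum
   of these inequalities. We also recover their explicit bounds for very general points
   and their application to Demailly's conjecture.

   \medskip\noindent
   \textbf{Keywords}\enspace Demailly conjecture, fat points, Waldschmidt constants

   \medskip\noindent
   \textbf{Mathematics Subject Classification}\enspace 14C20 $\cdot$ 14N20 $\cdot$ 13F20
\end{abstract}

\section{Introduction}
   Let $Z$ be a non-empty finite set of points in $\P^N$. For an integer $m\geq 1$, let
   $\alpha(mZ)$ be the least degree of an effective divisor with multiplicity at least $m$
   at every point of $Z$. The growth of these numbers is measured by an invariant which
   goes back to Waldschmidt \cite{Wal77}.
\begin{definition}[Waldschmidt constant]\label{def:WC}
   The \emph{Waldschmidt constant} of $Z\subset\P^N$ is
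   $$\alphahat(\P^N;Z)=\inf_{m\geq 1}\frac{\alpha(mZ)}{m}.$$
   If $Z$ lies in a hyperplane $H$, then $\alphahat(H;Z)$ stands for the same invariant
   computed in $H\cong\P^{N-1}$.
\end{definition}
   A single divisor gives an upper bound on this constant, whereas a lower bound is a statement
   about all divisors. Much of the work on lower bounds was prompted by the conjecture of
   Demailly \cite{Dem82} that
   \begin{equation}\label{eq:Demailly}
      \alphahat(\P^N;Z)\geq\frac{\alpha(mZ)+N-1}{m+N-1}
   \end{equation}
   for all $m\geq 1$. The case $m=1$ is Chudnovsky's conjecture. For $r$ very general points,
   \eqref{eq:Demailly} was proved for $m=1$ in \cite{FMX}, for $r\geq (m+1)^N$ in \cite{MSS},
   and for $r\geq m^N$ by Dumnicki, Szemberg and Szpond in \cite{DSS}. Recently H\`a and
   Sivakumar \cite{HS} have established it for all finite sets.

   The main result of \cite{DSS}, Theorem 3.2 there, is a bound of another kind. For points
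   distributed on several hyperplanes, it estimates the Waldschmidt constant in $\P^N$ by the
   Waldschmidt constants computed in the hyperplanes. It thus produces numerical bounds by
   induction on the dimension, and it has been used in this way by Bisui and Nguyen \cite{BN}.
   The only earlier proof known to us is the original one. It argues by contradiction, starting from
   a system of linear inequalities attached to the \emph{Waldschmidt decomposition} of a divisor.
   An inductive deformation of the coefficients turns all but one of the inequalities into
   equalities. This is controlled by an auxiliary linear system, which is solved by computing
   two determinants \cite[Lemma 5.1]{DSS}.

   The purpose of this note is to show that it is enough to add the inequalities, after
   multiplying the last one by a suitable number between $0$ and $1$. No deformation,
   induction or linear system is needed, and the ordinary decomposition of a divisor into
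   components takes the place of the Waldschmidt decomposition. The whole proof consists
   of Lemma \ref{lem:restriction} and the computation \eqref{eq:sum} in the proof of
   Theorem \ref{thm:main}. Sections \ref{sec:app} and \ref{sec:aux} play no part in it.
   They show that the consequences drawn in \cite{DSS} have short proofs as well.

\paragraph{Convention and notation.}
   The ground field is $\C$. Divisors have integer coefficients, and the zero divisor counts as
   effective. Whenever we restrict to a hyperplane of $\P^N$, we assume $N\geq 2$.
   All references to \cite{DSS} are to the arXiv text.

\section{Splitting off hyperplanes}\label{sec:split}
   Let $H_1,\ldots,H_s$ be distinct hyperplanes in $\P^N$. Every effective divisor $D$ can be
   written as
   \begin{equation}\label{eq:decomposition}
      D=D'+\lambda_1H_1+\ldots+\lambda_sH_s,
   \end{equation}
   where the $\lambda_i$ are non-negative integers and $D'$ is an effective divisor containing none
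   of the $H_i$. We put $e=\deg D'$, so that $\deg D=e+\lambda_1+\ldots+\lambda_s$.
\begin{lemma}\label{lem:restriction}
   Let $Z_i\subset H_i\setminus\bigcup_{j\neq i}H_j$ be a finite set with
   $\alphahat(H_i;Z_i)\geq a_i>0$. If $D$ has multiplicity at least $m$ at every point
   of $Z_i$, then
   $$\lambda_i\geq m-\frac{e}{a_i}.$$
\end{lemma}
\begin{proof}
   Since $e\geq 0$, we may assume that $\lambda_i<m$. As $H_i$ is not a component of $D'$, the
   restriction $D'|_{H_i}$ is an effective divisor of degree $e$ on $H_i$. A point $P\in Z_i$ lies
   on no other $H_j$, and multiplicities do not drop under restriction, so
   $$\mult_P(D'|_{H_i})\geq\mult_PD'=\mult_PD-\lambda_i\geq m-\lambda_i.$$
   Hence $e\geq a_i(m-\lambda_i)$ by Definition \ref{def:WC}.
\end{proof}
\begin{remark}
   This restriction argument is classical. It underlies the Bezout decomposition of plane curves in
   \cite{DST} and the bound of Dumnicki and Tutaj-Gasi\'nska in \cite[Section 2]{DT}.
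   Inequalities of the same form, for the real coefficients of the Waldschmidt decomposition,
   make up Step~0 of the proof in \cite{DSS}. Our contribution is the replacement of all the
   steps which follow it.
\end{remark}

\section{The main result}\label{sec:main}
   We can now prove \cite[Theorem 3.2]{DSS}.
\begin{theorem}[Dumnicki, Szemberg, Szpond]\label{thm:main}
   Let $s\geq 2$ and let $a_1,\ldots,a_s\geq 1$ be real numbers with
   \begin{equation}\label{eq:assumption}
      \sum_{i=1}^{s-1}\frac{1}{a_i}<1\leq\sum_{i=1}^{s}\frac{1}{a_i}.
   \end{equation}
   Consider distinct hyperplanes $H_1,\ldots,H_s$ in $\P^N$ and finite sets
   $Z_i\subset H_i\setminus\bigcup_{j\neq i}H_j$ with $\alphahat(H_i;Z_i)\geq a_i$.
   Then their union $Z=Z_1\cup\ldots\cup Z_s$ satisfies
   $$\alphahat(\P^N;Z)\geq s-1+\theta,\qquad\mbox{where}\quad
     \theta=\left(1-\sum_{i=1}^{s-1}\frac{1}{a_i}\right)a_s.$$
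\end{theorem}
\begin{proof}
   The assumption \eqref{eq:assumption} says exactly that $0<\theta\leq 1$. Let $D$ be an effective
   divisor with multiplicity at least $m$ at every point of $Z$, written as in
   \eqref{eq:decomposition}. Using first $\lambda_s\geq\theta\lambda_s$ and then
   Lemma \ref{lem:restriction}, we get
   \begin{equation}\label{eq:sum}
      \deg D\;\geq\; e+\sum_{i=1}^{s-1}\lambda_i+\theta\lambda_s
      \;\geq\; e+\sum_{i=1}^{s-1}\Big(m-\frac{e}{a_i}\Big)+\theta\Big(m-\frac{e}{a_s}\Big)
      \;=\;(s-1+\theta)\,m,
   \end{equation}
   because the terms containing $e$ cancel by the definition of $\theta$. As $D$ and $m$ were
   arbitrary, the theorem follows.
\end{proof}
   The weights $1,\ldots,1,\theta$ can be replaced by others. This gives a symmetric statement,
   which does not require \eqref{eq:assumption} and is handier in applications.
\begin{proposition}[Weighted form]\label{prop:weights}
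   Let $H_1,\ldots,H_s$ be $s\geq 1$ distinct hyperplanes in $\P^N$, and let
   $Z_i\subset H_i\setminus\bigcup_{j\neq i}H_j$ be finite sets with $\alphahat(H_i;Z_i)\geq a_i>0$. If
   \begin{equation}\label{eq:weights}
      t_1,\ldots,t_s\in[0,1]\qquad\mbox{and}\qquad\sum_{i=1}^s\frac{t_i}{a_i}\leq 1,
   \end{equation}
   then $\alphahat(\P^N;Z_1\cup\ldots\cup Z_s)\geq t_1+\ldots+t_s$.
\end{proposition}
\begin{proof}
   For $D$ as above,
   $\deg D\geq e+\sum t_i\lambda_i\geq e+\sum t_i(m-e/a_i)\geq m\sum t_i$.
\end{proof}
\begin{remark}
   Adding inequalities with non-negative weights is the easy half of linear programming duality.
   For monomial ideals, linear programming was applied to Waldschmidt constants in \cite{BCG}.
\end{remark}

\section{Applications}\label{sec:app}
   We write $\alphahat(\P^N;r)$ for the Waldschmidt constant of $r$ very general points in $\P^N$.
   For fixed $d$ and $m$, the condition $\alpha(mZ)\leq d$ is a rank condition on a matrix, so it is
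   Zariski closed in the space of $r$-tuples of distinct points. There are countably many such
   conditions, hence very general points maximize all the numbers $\alpha(mZ)$ at once.
   Since adding points cannot decrease these numbers, we have
   \begin{equation}\label{eq:specialization}
      \alphahat(\P^N;r)\geq\alphahat(\P^N;W)\quad\mbox{for every set $W$ of at most $r$ points.}
   \end{equation}
\begin{theorem}\label{thm:recursion}
   Let $N\geq 2$ and let $\alphahat(\P^{N-1};r_i)\geq a_i>0$ for $i=1,\ldots,s$. Then for all
   weights satisfying \eqref{eq:weights},
   $$\alphahat(\P^N;r_1+\ldots+r_s)\geq t_1+\ldots+t_s.$$
\end{theorem}
\begin{proof}
   Fix distinct hyperplanes $H_1,\ldots,H_s$ and choose $r_i$ very general points of $H_i$, away from
   the other hyperplanes. Apply Proposition \ref{prop:weights} and \eqref{eq:specialization}.
\end{proof}
   With the weights $1,\ldots,1,\theta$ this gives the recursive formula \cite[Theorem 4.1]{DSS}.

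\subsection{Two distributions of points}
   The next two statements are Propositions 4.6 and 4.4 of \cite{DSS}. The first contains the
   bound $\lfloor\sqrt[N]{r}\rfloor$ of \cite{DT}, which also follows from work of Evain \cite{Eva05}.
\begin{proposition}\label{prop:linear}
   If $k$ and $r$ are positive integers with $r\leq k^N$, then
   $$\alphahat(\P^N;r)\geq\frac{r}{k^{N-1}}.$$
   In particular, $\alphahat(\P^N;r)\geq k$ for all $r\geq k^N$.
\end{proposition}
\begin{proof}
   We argue by induction on $N$, starting from $\alphahat(\P^1;r)=r$. For $N\geq 2$ write
   $r=r_1+\ldots+r_s$ with $s\leq k$ and $1\leq r_i\leq k^{N-1}$. By induction we may take
   $a_i=r_i/k^{N-2}$ in Theorem \ref{thm:recursion}. The weights $t_i=r_i/k^{N-1}$ lie in $[0,1]$
   and satisfy $\sum t_i/a_i=s/k\leq 1$. Their sum is $r/k^{N-1}$.
   The last claim follows from the case $r=k^N$ and \eqref{eq:specialization}.
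\end{proof}
\begin{proposition}
   Let $N\geq 2$ and $1\leq\ell\leq k$ be integers. If $r\geq\ell(k+1)^{N-1}+(k+1-\ell)k^{N-1}$, then
   $$\alphahat(\P^N;r)\geq k+\frac{\ell}{k+1}.$$
\end{proposition}
\begin{proof}
   Put $a_i=k+1$ for $1\leq i\leq\ell$ and $a_i=k$ for $\ell<i\leq k+1$. For $r_i=a_i^{N-1}$,
   Proposition \ref{prop:linear} gives $\alphahat(\P^{N-1};r_i)\geq a_i$.
   Theorem \ref{thm:recursion} applies with $t_1=\ldots=t_k=1$ and $t_{k+1}=\ell/(k+1)$, because
   \[\sum_{i=1}^{k+1}\frac{t_i}{a_i}=\frac{\ell}{k+1}+\frac{k-\ell}{k}+\frac{\ell}{k(k+1)}=1.\qedhere\]
\end{proof}

\subsection{Demailly's inequality for very general points}
   Finally we derive \cite[Theorem 4.8]{DSS}. It is now a special case of the theorem of \cite{HS},
   which we do not use. All $m\geq 2$ are handled by one computation. The case $m=1$, and the
   idea of specializing to a star configuration, are due to Fouli, Mantero and Xie \cite{FMX}.
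\begin{theorem}\label{thm:Demailly}
   A set $Z$ of $r\geq m^N$ very general points in $\P^N$ satisfies \eqref{eq:Demailly}.
\end{theorem}
\begin{proof}
   For $N=1$ both sides equal $r$, so let $N\geq 2$. Put $M=m+N-1$ and $n=\alpha(mZ)+N-1$.
   We must show that $\alphahat(\P^N;r)\geq n/M$. No non-zero form of degree $n-N$ vanishes to order
   at least $m$ at all points of $Z$, so counting conditions gives
   \begin{equation}\label{eq:count}
      r\binom{M}{N}\geq\binom{n}{N}.
   \end{equation}

   \noindent\textbf{Case 1.} Let $m=1$. Then $M=N$ and $r\geq\binom{n}{N}$, and the claim follows
   from \eqref{eq:specialization} and Lemma \ref{lem:star}.

   \medskip
   \noindent\textbf{Case 2.} Let $m\geq 2$ and put $k=\lfloor\sqrt[N]{r}\rfloor\geq m$.
   Since $\alphahat(\P^N;r)\geq k$ by Proposition \ref{prop:linear}, we may assume that $n-1\geq kM$.
   We have $kN\geq mN\geq 2(M-1)$, because $mN-2(M-1)=(m-2)(N-2)$.
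   Thus \eqref{eq:count} and Lemma \ref{lem:binomial} yield
   $$r\;\geq\;\frac{n}{M}\cdot\frac{\binom{n-1}{N-1}}{\binom{M-1}{N-1}}
      \;\geq\;\frac{n}{M}\cdot\frac{\binom{kM}{N-1}}{\binom{M-1}{N-1}}
      \;\geq\;\frac{n}{M}\,(k+1)^{N-1}.$$
   As $r<(k+1)^N$, Proposition \ref{prop:linear} gives $\alphahat(\P^N;r)\geq r/(k+1)^{N-1}\geq n/M$.
\end{proof}
\begin{remark}
   Case 2 needs only $\lfloor\sqrt[N]{r}\rfloor\geq 2+2(m-2)/N$. Chang and Jow \cite{CJ} obtained
   \eqref{eq:Demailly} for very general points under the similar condition
   $\lfloor\sqrt[N]{r}\rfloor\geq 2+2\varepsilon(m-1)/(N-1)$, where $\varepsilon$ is the fractional
   part of $\sqrt[N]{r}$. They compare binomial coefficients by pairing opposite factors,
   which is close to the convexity argument below.
\end{remark}

\section{Auxiliary results}\label{sec:aux}
   The two lemmas of this section are used only in Theorem \ref{thm:Demailly}.
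\begin{lemma}\label{lem:binomial}
   Let $M\geq N\geq 2$ and $k$ be integers with $kN\geq 2(M-1)$. Then
   $$\binom{kM}{N-1}\geq (k+1)^{N-1}\binom{M-1}{N-1}.$$
\end{lemma}
\begin{proof}
   Put $c=kM-(M-1)$. By assumption $c\geq k(M-N/2)>0$. The function $u\mapsto\log(1+c/u)$ is convex
   for $u>0$, its second derivative being $u^{-2}-(u+c)^{-2}$. The $N-1$ integers $M-N+1,\ldots,M-1$
   have mean $M-N/2$. Jensen's inequality therefore gives
   \[\frac{\binom{kM}{N-1}}{\binom{M-1}{N-1}}=\prod_{u=M-N+1}^{M-1}\Big(1+\frac{c}{u}\Big)
     \geq\Big(1+\frac{c}{M-N/2}\Big)^{N-1}\geq(k+1)^{N-1}.\qedhere\]
\end{proof}
   The following bound for star configurations is well known, see e.g. \cite{BH10}.
   We prove it for completeness.
\begin{lemma}\label{lem:star}
   Let $H_1,\ldots,H_n$ be $n\geq N$ hyperplanes in $\P^N$ such that any $N$ of them meet in a single
   point and no $N+1$ of them meet. Let $S$ be the set of these $\binom{n}{N}$ points.
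   Then $\alphahat(\P^N;S)\geq n/N$.
\end{lemma}
\begin{proof}
   We show by induction on $N$ that the mean multiplicity of an effective divisor $D$ at the points
   of $S$ is at most $\frac{N}{n}\deg D$. This is clear for $N=1$. Let $N\geq 2$. Both quantities are
   additive in $D$, so we may assume that $D$ is a prime divisor. If $D$ is one of the $H_i$, then it
   contains $\binom{n-1}{N-1}$ points of $S$ and equality holds. Otherwise we restrict $D$ to each $H_i$.
   The set $S\cap H_i$ is a configuration of the same kind, cut out by $n-1$ hyperplanes of $H_i$.
   Hence the mean multiplicity of $D$ on $S\cap H_i$ is at most
   $\frac{N-1}{n-1}\deg D\leq\frac{N}{n}\deg D$. The sets $S\cap H_i$ have the same size and cover
   every point of $S$ exactly $N$ times, so averaging over $i$ completes the proof.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{BN}
   S.~Bisui, T.~T.~Nguyen:
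   Lower bounds for Waldschmidt constants and Demailly's Conjecture for general and very general points,
   arXiv:2401.11297.

\bibitem{BCG}
   C.~Bocci, S.~Cooper, E.~Guardo, B.~Harbourne, M.~Janssen, U.~Nagel, A.~Seceleanu, A.~Van Tuyl, T.~Vu:
   The Waldschmidt constant for squarefree monomial ideals, arXiv:1508.00477.

\bibitem{BH10}
   C.~Bocci, B.~Harbourne:
   Comparing powers and symbolic powers of ideals, J. Algebraic Geom. 19 (2010), 399--417.

\bibitem{CJ}
   Y.-L.~Chang, S.-Y.~Jow:
   Demailly's conjecture on Waldschmidt constants for sufficiently many very general points in $\P^n$,
   arXiv:1903.05824.

\bibitem{Dem82}
   J.-P.~Demailly:
   Formules de Jensen en plusieurs variables et applications arithm\'etiques,
   Bull. Soc. Math. France 110 (1982), 75--102.

\bibitem{DSS}
   M.~Dumnicki, T.~Szemberg, J.~Szpond:
   Local effectivity in projective spaces, arXiv:1802.08699.

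\bibitem{DST}
   M.~Dumnicki, T.~Szemberg, H.~Tutaj-Gasi\'nska:
   Symbolic powers of planar point configurations II, arXiv:1504.05548.

\bibitem{DT}
   M.~Dumnicki, H.~Tutaj-Gasi\'nska:
   A containment result in $\P^n$ and the Chudnovsky conjecture, arXiv:1603.03708.

\bibitem{Eva05}
   L.~Evain:
   On the postulation of $s^d$ fat points in $\P^d$, J. Algebra 285 (2005), 516--530.

\bibitem{FMX}
   L.~Fouli, P.~Mantero, Y.~Xie:
   Chudnovsky's Conjecture for very general points in $\P^N_k$, arXiv:1604.02217.

\bibitem{HS}
   T.~H.~H\`a, A.~Sivakumar:
   Polynomial interpolation and the Waldschmidt constant of points in projective space,
   arXiv:2608.16040.

\bibitem{MSS}
   G.~Malara, T.~Szemberg, J.~Szpond:
   On a conjecture of Demailly and new bounds on Waldschmidt constants in $\P^N$, arXiv:1701.04848.

\bibitem{Wal77}
   M.~Waldschmidt:
   Propri\'et\'es arithm\'etiques de fonctions de plusieurs variables II,
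   S\'eminaire P.~Lelong (Analyse) 1975/76, Lecture Notes in Math. 578, Springer, 1977, 108--135.

\end{thebibliography}

\end{document}
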